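\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}'}
\newcommand{\st}{\operatorname{st}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\mon}{\mathfrak{mon}}

\begin{document}

\title{\textbf{Caccioppoli Ultrafunctions with Exact and Commuting Derivatives}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct on $\R^N$ a space of ultrafunctions whose partial derivatives are local, satisfy the integration by parts formula, commute with each other and extend exactly the derivatives of all distributions. The embedding of the distributions preserves the classical duality pairings and the product of bounded measurable functions. We show that derivatives acting on one variable at a time on a product grid cannot have these properties, even for test functions. In our space the generalized perimeter of a bounded measurable set has the Caccioppoli perimeter as its standard part, and the Poincar\'e lemma and the Rellich theorem hold.

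\medskip
\noindent\textbf{Keywords}. Ultrafunctions, nonstandard analysis, distributions, Caccioppoli sets, commuting extensions, summation by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

An ultrafunction is a function with hyperreal values, defined on a hyperfinite set $\Gamma$ which contains $\R^N$. The notion is due to Benci \cite{ultra}. Ultrafunctions can be multiplied pointwise and form a space of hyperfinite dimension, so equations without distributional solutions can often be solved by finite dimensional arguments. The meaning of such solutions depends on how much of the classical calculus survives on $\Gamma$.

Benci, Berselli and Grisanti \cite{BBG} constructed an integral $\sqint$ and partial derivatives $D_i$ which are local, obey the integration by parts formula and agree with the classical derivatives on $C^1$ functions. They deduced a Gauss theorem for measurable sets, and associated a class of ultrafunctions to each distribution. This calculus was formulated on $\R^N$ in \cite{BLS}. In the fine ultrafunctions of \cite{fine}, a distribution is represented by a single ultrafunction, compatibly with derivatives and with the action on test functions.

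The identity $D_iD_j=D_jD_i$ is not among the properties of these models. It is the aim of the recent paper \cite{B26}, where the grid is a Cartesian power of a one-dimensional grid. It also holds for the finite differences of \cite{Bott}, which reproduce classical derivatives only up to infinitesimals. However, on a Cartesian power, derivatives which act on one variable at a time are never exact on all test functions (Proposition \ref{prop:product}). To our knowledge it was not known whether locality, integration by parts, exactness and commutativity are compatible when $N\ge2$.

We prove that they are. Our main result, Theorem \ref{thm:main}, provides a space of ultrafunctions $V$ and a linear injection $\iota:\Di'(\R^N)\to V$ with the following properties, which we state here for compactly supported data:
\begin{enumerate}
\item the $D_i$ are local, and for all $u,v\in V$
\[
\sqint D_iu\,v\,dx=-\sqint u\,D_iv\,dx,\qquad D_iD_ju=D_jD_iu;
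\]
\item $\iota$ preserves supports up to an infinitesimal, and $D_i\,\iota T=\iota\,\partial_iT$ for every distribution $T$;
\item $\iota$ is the restriction to $\Gamma$ on continuous functions, and $\iota(fg)=\iota f\,\iota g$ for all $f,g\in L^\infty$;
\item $\sqint\iota S\,\iota T\,dx$ equals the classical pairing of $S$ and $T$, for instance on $L^p\times L^{p'}$ and on $H^s\times H^{-s}$;
\item the Gauss theorem holds for every measurable set, and the standard part of the generalized perimeter is the Caccioppoli perimeter;
\item every closed form is exact, and an ultrafunction with finite $H^1$ norm is locally infinitely close to a function of $H^1(\R^N)$.
\end{enumerate}

By the theorem of Schwartz \cite{Sch}, properties 2 and 3 exclude the Leibniz rule. Benci and Luperi Baglini \cite{algebra} showed that, on the real line, a weakening of that rule allows one to keep the product of $C^1$ functions. Here the product of all bounded measurable functions is kept, in every dimension. The space $L^\infty$ cannot be replaced by $\bigcap_{p<\infty}L^p$ (Proposition \ref{prop:sharp}).

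Our setting differs from that of \cite{BBG} in two respects. First, we work on $\R^N$, as in \cite{BLS}, and we regard ultrafunctions only as functions on $\Gamma$. Classical surface integrals are therefore evaluated on standard functions. Second, a set $A$ is represented by the indicator of a subset of $\Gamma$, and not by its density $\theta_A$. The surface formula of \cite{BBG} is exact for this indicator and holds for $\theta_A$ up to an infinitesimal. No calculus with the properties above can remove that infinitesimal (Proposition \ref{prop:sharp}).

The proof relies on positive quadrature formulas, which go back to Tchakaloff \cite{Tch}. Their relation with summation by parts is studied in \cite{GNO}, and their relation with commuting matrices in \cite{DST}. A quadrature in the Fourier variable gives commuting matrices, but it does not give locality. To recover locality we sort a finite dimensional space of test functions into layers, according to the number of differentiations needed to reach them. Each layer is then moved one infinitesimal step further towards a fixed point at infinite distance, and the whole nonlocal part of the matrices is placed at that point. This device resembles the Eilenberg swindle of controlled topology.

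\subsection{Plan of the paper}

Sections \ref{sec:lambda} and \ref{sec:ultra} fix the framework. In Section \ref{sec:calc} we state the main theorem, derive the Gauss theorem and prove the impossibility results. Section \ref{sec:constr} contains the construction. Section \ref{sec:ex} gives two applications.

\subsection{Notations}

Functions and distributions are real, unless otherwise stated.
\begin{itemize}
\item $\Di$, $\Di'$ and $\Ec$ are the test functions, the distributions and the compactly supported distributions on $\R^N$. The subscript $c$ means compact support.
\item $B_r$ is the open ball of radius $r$ centred at $0$.
\item $|A|$, $\#A$, $\chi_A$ and $\Per(A)$ are the Lebesgue measure, the cardinality, the indicator and the perimeter of $A$. We write $\chi_a$ for $\chi_{\{a\}}$.
\item $\|\mu\|_{\mathcal M}$ is the total variation of a vector measure $\mu$.
\item $P_Z$ is the orthogonal projection onto $Z$, and $L^\dagger$ is the adjoint of $L$.
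\item $\hat g(\xi)=(2\pi)^{-N/2}\int g(x)e^{-ix\cdot\xi}dx$.
\end{itemize}

\section{$\Lambda$-theory}\label{sec:lambda}

We use the language of \cite[Section 2]{BBG}; see also \cite{Kei}. Let $\mathfrak L$ be the set of finite subsets of the superstructure over $\R$, and fix a fine ultrafilter on $\mathfrak L$. A statement holds \emph{eventually} if it holds for all $\lambda$ in some member of the ultrafilter. Fineness means that each standard object eventually belongs to $\lambda$.

For a net $x_\lambda$ of bounded rank, $\lim_{\lambda\uparrow\Lambda}x_\lambda$ is its class in the ultrapower. Such limits are called \emph{internal}, and limits of finite sets are called \emph{hyperfinite}. The limit of the constant net $x$ is $x^*$. By the theorem of \L o\'s, a bounded first order property which holds eventually for some nets holds for their limits. We write $x\sim y$ if $x-y$ is infinitesimal, $\mon(x)=\{y:y\sim x\}$, and $\st$ for the standard part, which may be $\pm\infty$.

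\section{Ultrafunctions}\label{sec:ultra}

\subsection{The pointwise integral}

\begin{defn}
A \emph{space of ultrafunctions} is the algebra $V$ of all internal functions $u:\Gamma\to\R^*$, where $\Gamma$ is hyperfinite and $\R^N\subset\Gamma\subset(\R^N)^*$, together with a \emph{pointwise integral}
\[
\sqint u\,dx=\sum_{a\in\Gamma}u(a)\eta_a
\]
given by an internal family of weights $\eta_a>0$.
\end{defn}

We put $\langle u,v\rangle=\sqint uv\,dx$ and $\|u\|^2=\langle u,u\rangle$. The seminorm $\|u\|_\varrho$ is obtained by summing only over the points with $|a|<\varrho$. If $f:\R^N\to\R$, then $f^\circ$ is the restriction of $f^*$ to $\Gamma$.

\subsection{The canonical extension of functions}

To evaluate elements of $L^\infty_{loc}$ at points we use a lifting, as in von Neumann \cite{vN}. For each $x\in\R^N$, the measurable sets of density $1$ at $x$ form a filter. Extend it to an ultrafilter of measurable sets, and let $f^\sharp(x)$ be the limit of $f\in L^\infty_{loc}$ along this ultrafilter.

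The number $f^\sharp(x)$ depends only on the class of $f$ near $x$. It equals $f(x)$ at points of approximate continuity. Hence $f^\sharp=f$ almost everywhere, and everywhere if $f$ is continuous. For every continuous $\Phi$ we have
\[
\Phi(f_1,\dots,f_k)^\sharp=\Phi(f_1^\sharp,\dots,f_k^\sharp).
\]
In particular $\sharp$ is linear and multiplicative, and $(\chi_A)^\sharp$ is the indicator of a set $A^\sharp$. This set contains the points where $A$ has density $1$, and no point where it has density $0$. We put $A_\Gamma=\Gamma\cap(A^\sharp)^*$.

As in \cite{BBG}, $\theta_A(x)$ is the standard part of the proportion of $A^*$ in the ball with centre $x$ and a fixed infinitesimal radius. It equals the density of $A$ at $x$ when this exists. We call \emph{Caccioppoli function} any finite sum $\sum f_k\theta_{E_k}$, with $f_k$ continuous and $E_k$ bounded of finite perimeter.

\subsection{The pairing of distributions}

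Fix a radial $\rho\in\Di(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_t(x)=t^{-N}\rho(x/t)$. For $S,T\in\Ec$ put
\[
[S,T]=\lim_{t\to0}\int(\rho_t*S)(\rho_t*T)\,dx,
\]
whenever this limit exists and is finite. It is the usual pairing on $\Ec\times\Di$, on $L^p_c\times L^{p'}_c$, on $H^s_c\times H^{-s}_c$, and between measures and continuous functions.

\section{Differential calculus for ultrafunctions}\label{sec:calc}

\subsection{The generalized derivative}

\begin{defn}\label{def:calc}
An \emph{exact calculus} consists of a space of ultrafunctions $V$, internal linear operators $D_1,\dots,D_N$ on $V$ and an $\R$-linear map $\iota:\Di'\to V$ such that:
\begin{enumerate}[label=\Roman*.]
\item for some infinitesimal $\varepsilon$, we have $D_i\chi_a(b)=0$ if $|a-b|>\varepsilon$, and $\iota T(a)=0$ if the distance of $a$ from $(\supp T)^*$ exceeds $\varepsilon$;
\item $D_i\,\iota T=\iota\,\partial_iT$ for all $T\in\Ec$, and $\iota f=(f^\sharp)^\circ$ for all $f\in L^\infty_c$;
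\item $\sqint D_iu\,v\,dx=-\sqint u\,D_iv\,dx$ for all $u,v\in V$;
\item $\sqint\iota S\,\iota T\,dx=[S,T]$ for all $S,T\in\Ec$ for which $[S,T]$ is defined;
\item $D_iD_j=D_jD_i$.
\end{enumerate}
\end{defn}

We write $D=(D_1,\dots,D_N)$. Using I and a cutoff function, one sees that II holds at all finite points of $\Gamma$ for every $T\in\Di'$ and $f\in L^\infty_{loc}$. In particular $D_if^\circ=(\partial_if)^\circ$ at finite points for every $f\in C^1(\R^N)$. A restriction at infinity is necessary: if $D_11=0$ and $D_1x_1=1$ on all of $\Gamma$, then III gives $\sqint1\,dx=0$.

\begin{thm}\label{thm:main}
For every $N\ge1$ there is an exact calculus. It can be chosen so that, in addition:
\begin{enumerate}[label=(\alph*)]
\item $q(D)$ is invertible on $V$ for every nonzero $q\in\R[x_1,\dots,x_N]$;
\item $\sqint|\iota\mu|\,dx\sim\|\mu\|_{\mathcal M}$ for every compactly supported vector Radon measure $\mu$;
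\item if $\|u\|+\|Du\|$ is finite, there is $w\in H^1(\R^N)$ such that $\|u-\iota w\|_\varrho\sim0$ for every real $\varrho$, and $\|\nabla w\|_{L^2}\le\st\|Du\|$;
\item $\|D^\alpha(f^\circ-\iota f)\|\sim0$ for every bounded measurable function $f$ with compact support and every $\alpha\in\mathbb N^N$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:constr}, and does not use Sections \ref{sec:gauss} and \ref{sec:limits}.

\subsection{Ultrafunctions and distributions}

By I, II and IV, every exact calculus satisfies
\begin{equation}\label{eq:test}
\sqint\iota T\,\varphi^\circ\,dx=\langle T,\varphi\rangle\quad(T\in\Di',\ \varphi\in\Di),
\qquad\sqint\iota f\,dx=\int f\,dx\quad(f\in L^1_c).
\end{equation}
So $\iota$ is injective, and $\iota T$ is a distinguished element of the class which \cite{BBG} associates to $T$. By I, the $D_i$ act on the algebra of restrictions of ultrafunctions to the finite points of $\Gamma$. In this algebra $\iota$ embeds all of $\Di'$, it commutes with the derivatives, and it is a homomorphism of unital algebras on $L^\infty_{loc}$.

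\subsection{The Gauss divergence theorem}\label{sec:gauss}

Let $A$ be measurable. Following \cite{BBG}, with $\chi_{A_\Gamma}$ in place of $\theta_A^\circ$, we set
\[
\sqint_{\partial A}u\,dS=\sqint u\,|D\chi_{A_\Gamma}|\,dx,\qquad
p(A)=\sqint_{\partial A}1\,dS,\qquad
\mathbf n_A=-\frac{D\chi_{A_\Gamma}}{|D\chi_{A_\Gamma}|},
\]
with $\mathbf n_A=0$ where the denominator vanishes.

\begin{thm}\label{thm:gauss}
In the calculus of Theorem \ref{thm:main}, for every measurable $A$ and every $\phi\in V^N$,
\[
\sqint\chi_{A_\Gamma}\,D\cdot\phi\,dx=\sqint_{\partial A}\phi\cdot\mathbf n_A\,dS .
\]
If $A$ is bounded, then $\sqint\chi_{A_\Gamma}dx=|A|$ and $\st p(A)=\Per(A)\in[0,\infty]$. If moreover $\Per(A)<\infty$, then for every Caccioppoli function $v$
\begin{equation}\label{eq:surface}
\sqint D_i\chi_{A_\Gamma}\,\iota v\,dx=-\int_{\partial^*A}v\,n_i\,d\mathcal H^{N-1},
\end{equation}
where $\partial^*A$ is the reduced boundary and $n$ is the outer normal. For bounded $A$, replacing $\chi_{A_\Gamma}$ by $\theta_A^\circ$ and $\iota v$ by $v^\circ$ changes $p(A)$ and the left side of \eqref{eq:surface} by infinitesimals.
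\end{thm}

\begin{proof}
The first formula is III. Let $A$ be bounded. Then $\chi_{A_\Gamma}=\iota\chi_A$ and $D\chi_{A_\Gamma}=\iota\nabla\chi_A$, and \eqref{eq:test} gives the volume. For $\varphi\in\Di^N$ with $|\varphi|\le1$ we have
\[
p(A)\ge-\sqint D\chi_{A_\Gamma}\cdot\varphi^\circ\,dx=\int_A\nabla\cdot\varphi\,dx .
\]
Hence $\st p(A)\ge\Per(A)$. If $\Per(A)<\infty$, equality follows from (b).

By the theorems of De Giorgi and Federer \cite[Section 3.5]{AFP}, $\partial_i\chi_A$ is the measure $-n_i\mathcal H^{N-1}$ on $\partial^*A$, and a set of finite perimeter has a density at $\mathcal H^{N-1}$-almost every point. Since $\rho_t*\rho_t$ is radial, $\rho_t*\rho_t*v\to v$ boundedly and $\mathcal H^{N-1}$-almost everywhere. So $[\partial_i\chi_A,v]$ is the right side of \eqref{eq:surface}, and IV applies.

The last assertion follows from (d), III and the Cauchy--Schwarz inequality. Indeed, by I and \eqref{eq:test}, all the functions involved are supported in a set of finite total weight.
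\end{proof}

\subsection{Limits of the calculus}\label{sec:limits}

The first result explains why commutativity cannot be obtained from tensor products without losing exactness.

\begin{prop}\label{prop:product}
Let $N\ge2$ and $\Gamma=\Gamma_1^N$. Suppose that $D_1$ acts as the same internal linear operator $d$ on every line parallel to the first axis. Then there is $\varphi\in\Di$ such that $D_1\varphi^\circ\ne(\partial_1\varphi)^\circ$ at some finite point.
\end{prop}

\begin{proof}
Take $\psi\in\Di(\R)$, positive on $(-1,1)$ and zero elsewhere. Suppose that $D_1$ is exact at finite points on $\varphi=e^{x_1x_2}\prod_j\psi(x_j)$ and on $x_1\varphi$. Let $F=\Gamma_1\cap(-1,1)^*$, and for $b\in F$ let $u_b(x)=\psi^*(x)e^{bx}$. On the line $x_2=b$, $x_3=\dots=x_N=0$, exactness on $x_1\varphi$ gives
\[
d(xu)(0)=u(0)\qquad\text{for }u=u_b .
\]
A nontrivial combination of $k$ distinct real exponentials has fewer than $k$ real zeros. Hence the matrix $(e^{ab})_{a,b\in F}$ is invertible, and the $u_b$ span all internal functions on $\Gamma_1$ supported in $F$. Taking $u=\chi_0$ we get $0=1$.
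\end{proof}

\begin{prop}\label{prop:sharp}
In every exact calculus:
\begin{enumerate}[label=(\roman*)]
\item the Leibniz rule holds for $\iota f\,\iota g$ if $f,g$ are Lipschitz with compact support, and it fails if $f=g$ is the indicator of a ball;
\item $\iota$ is not multiplicative on $\bigcap_{p<\infty}L^p_c$;
\item formula \eqref{eq:surface} with $\theta_A^\circ$ in place of $\chi_{A_\Gamma}$ fails for some box $A$ and some Lipschitz $v$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The first claim follows from II. If $u=\iota\chi_{B_1}$, then $u^2=u$, and the Leibniz rule would give $(1-2u)Du=0$. Thus $Du=0$, which contradicts the injectivity of $\iota$.

(ii) Let $\psi\in\Di$ with $\psi(0)=1$, and $l(x)=\log(2+1/|x|)$. The function $\psi/l$ is continuous and vanishes at $0$, so $\iota(\psi l)\,\iota(\psi/l)$ vanishes at $0$. But $\iota(\psi^2)(0)=1$.

(iii) Write $x=(x_1,x')$. Let $A=(0,1)\times(-2,2)^{N-1}$ and $A'=A+\mathbf e_1$. Take $\psi=\psi(x')\ge0$ smooth, supported in $(-1,1)^{N-1}$, with $\psi(0)>0$. For $v=(1-|x_1-1|)_+\psi$, property II gives $D_1v^\circ=(\chi_{A_\Gamma}-\chi_{A'_\Gamma})\psi^\circ$. The formula in question would give
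\[
\sqint\theta_A^\circ\,D_1v^\circ\,dx=\int_A\psi\,dx=\sqint\chi_{A_\Gamma}\psi^\circ\,dx,
\]
that is, $\sqint\big[(1-\theta_A^\circ)\chi_{A_\Gamma}+\theta_A^\circ\chi_{A'_\Gamma}\big]\psi^\circ\,dx=0$. The integrand is nonnegative. It is positive at $\mathbf e_1$, because $\theta_A(\mathbf e_1)=\frac12$ and $\mathbf e_1\in A^\sharp\cup A'^\sharp$. This is a contradiction.
\end{proof}

By (a), $Du=0$ implies $u=0$. One might hope for a local version: if $Du=0$ on an interval, then $u$ is constant there. This is impossible for any local derivative. The phenomenon is analogous to fermion doubling \cite{NN}.

\begin{prop}
Let $N=1$. Suppose that $D$ is an internal linear operator which satisfies III, that $D\chi_a$ is supported in $\mon(a)$ for all $a$, and that $D$ and $\sqint$ are exact on $\Di$. Then there is $w\in V$ with $Dw=0$ on $M=\Gamma\cap(0,1]^*$ which is not constant on $\Gamma\cap\mon(x)$ for any real $x\in(0,1)$.
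\end{prop}

\begin{proof}
For real $x$, let $u_+$ and $u_-$ be the parts of $u$ on $\{a>x\}$ and on $\{a\le x\}$. By III,
\[
j_x(u,v):=\sum_{a>x}(u\,Dv+v\,Du)(a)\,\eta_a=\langle u_+,Dv_-\rangle+\langle v_+,Du_-\rangle .
\]
So $j_x(u,v)$ depends only on the values of $u,v$ in $\mon(x)$. If $Du=Dv=0$ on $M$, it is independent of $x\in[0,1]$.

Let $u=\varphi^\circ$, with $\varphi\in\Di$ equal to $1$ on $[-1,2]$. Then $j_x(u,u)=2\int_2^\infty\varphi\varphi'=-1$ for $x\in[0,1]$. Now split at $x=0$, and put $b=(Du_-)_+$. It is supported in $M$, and $\langle b,u\rangle=-\frac12$. The operator $D_M=\chi_MD\chi_M$ is skew, so $b=k+D_Mg$, with $k,g$ supported in $M$ and $D_Mk=0$.

If $k\ne0$, take $w=k$; then $j_0(w,w)=0$ and $j_0(w,u)=\|k\|^2$. If $k=0$, take $w=u_--g$; then $j_0(w,w)=-2\langle g,D_Mg\rangle=0$ and $j_0(w,u)=-\frac12$. In both cases $Dw=0$ on $M$. If $w$ were equal to $c$ on $\mon(x)$, we would have $-c^2=j_x(w,w)=0$ and $-c=j_x(w,u)\ne0$.
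\end{proof}

\section{Construction of the space of ultrafunctions}\label{sec:constr}

\subsection{Reduction to a finite problem}

For a finite weighted set $\Gamma$ we use on $\R^\Gamma$ the same notation as on $V$. Put $c_r=(1+r)|B_r|^{1/2}$.

\begin{prop}\label{prop:finite}
Let $n\ge1$ be an integer and let $Y\subset\Ec$ be finite dimensional. Let the following finite sets be given: a set $F\subset\R^N$, a set $\mathcal Q$ of nonzero polynomials, a set $\mathcal M$ of vector measures with components in $Y$, and a set $\mathcal B$ of bounded measurable functions whose classes lie in $Y$.

Then there are a finite set $\Gamma\supset F$ in $\R^N$, weights $\eta_a>0$, operators $D_i$ on $\R^\Gamma$ and a linear map $\iota:Y\to\R^\Gamma$ which satisfy I--V, with $\varepsilon=1/n$, whenever all the distributions involved belong to $Y$. Moreover:
\begin{enumerate}[label=(\alph*$'$)]
\item $q(D)$ is invertible for $q\in\mathcal Q$;
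\item $\sqint|\iota\mu|\,dx\le(1+1/n)\|\mu\|_{\mathcal M}+1/n$ for $\mu\in\mathcal M$;
\item for every $u\in\R^\Gamma$ and $r\in\{1,\dots,n\}$ there is $\phi\in C^1(\R^N)$ with
\[
|\phi|+|\nabla\phi|\le c_r\|u\|,\qquad\|u-\phi\|_n\le\frac{\|Du\|}r+\frac{\|u\|}n;
\]
\item $\|D^\alpha(f|_\Gamma-\iota f)\|\le1/n$ for $f\in\mathcal B$ and $|\alpha|\le n$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:finite}]
Given $\lambda\in\mathfrak L$, put $n=\#\lambda+1$ and choose $\zeta_\lambda\in\Di$ equal to $1$ on $B_n$. Let $Y$ be spanned by the $\zeta_\lambda T$ with $T\in\lambda\cap\Di'$. Let $F,\mathcal Q,\mathcal M,\mathcal B$ consist of all the elements of $\lambda$ of the required kinds. Apply the proposition and take the $\Lambda$-limits of the grids, the weights and the operators. Define
\[
\iota T=\lim_{\lambda\uparrow\Lambda}\iota_\lambda(\zeta_\lambda T).
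\]
The right side is eventually defined, and $\zeta_\lambda T=T$ eventually if $T\in\Ec$. Hence $\R^N\subset\Gamma$, the map $\iota$ is linear, and I--V, (a) and (d) hold.

Property (b$'$) gives $\st\sqint|\iota\mu|\,dx\le\|\mu\|_{\mathcal M}$. The opposite inequality follows from \eqref{eq:test}, applied to test fields with $|\varphi|\le1$. This proves (b).

To prove (c), we first note two consequences of I, II and IV, obtained with cutoff functions. For $g\in L^2(\R^N)$ and real $\varrho$ we have $\|\iota g\|_\varrho\le\|g\|_{L^2}$. For continuous $g$ the numbers $\|g^\circ\|_\varrho$ are finite, and $\|g\|_{L^2}=\sup_\varrho\st\|g^\circ\|_\varrho$.

Let $\|u\|+\|Du\|$ be finite and put $M=\st\|Du\|$. For each standard $r$, (c$'$) gives an internal $\phi_r$ which is finitely bounded together with its gradient. So $w_r(x)=\st\phi_r(x)$ is a Lipschitz function, and $w_r^*\sim\phi_r$ at all finite points. Therefore
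\[
\st\|u-w_r^\circ\|_\varrho\le M/r\qquad\text{for all real }\varrho .
\]
It follows that $w_r\in L^2$ and $\|w_r-w_{r'}\|_{L^2}\le M/r+M/r'$. Let $w$ be the limit of $w_r$ in $L^2$. Then $\st\|u-\iota w\|_\varrho\le2M/r$ for every $r$, so $\|u-\iota w\|_\varrho\sim0$. Finally, for $\varphi\in\Di^N$,
\[
\int w\,\nabla\cdot\varphi\,dx\sim\sqint u\,D\cdot\varphi^\circ\,dx=-\sqint Du\cdot\varphi^\circ\,dx\le\|Du\|\,\|\varphi\|_{L^2}.
\]
Hence $w\in H^1$ and $\|\nabla w\|_{L^2}\le M$.
\end{proof}

\subsection{Three lemmas}

Convolution with an infinitesimal mollifier is a familiar way to embed distributions; see \cite{OT}. We need a mollifier which preserves pairings exactly.

\begin{lem}\label{lem:moll}
Let $Z\subset\Ec$ be finite dimensional and let $r_0>0$. For all small $t>0$ there is an even $\psi_t\in\Di(B_{r_0})$, with $\|\psi_t\|_{L^1}\to0$ as $t\to0$, such that $\kappa=\rho_t+\psi_t$ satisfies
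\[
\int(\kappa*S)(\kappa*T)\,dx=[S,T]
\]
for all $S,T\in Z$ for which $[S,T]$ is defined.
\end{lem}

\begin{proof}
Let $\check T$ be the reflection of $T$, and let $F_{S,T}$ be the even part of $S*\check T$. For even $\kappa\in\Di$, the integral above equals $\langle F_{S,T},\kappa*\kappa\rangle$. Let $\mathcal F$ be the span of the $F_{S,T}$ for which $[S,T]$ is defined. It is finite dimensional, and $\Phi(F)=\lim_{t\to0}\langle F,\rho_t*\rho_t\rangle$ is a linear form on it. We need $\langle F,\kappa*\kappa\rangle=\Phi(F)$ on $\mathcal F$.

Let $\mathcal F_0$ be the subspace of elements which vanish near $0$. Choose $r<r_0$ such that all of them vanish on $B_{2r}$. On $\mathcal F_0$ the required identity reads $0=0$ as soon as $\kappa\in\Di(B_r)$.

Let $F_1,\dots,F_k$ be a basis of a complement of $\mathcal F_0$. These distributions are even and linearly independent on $B_r$. So there are even $\varphi_j\in\Di(B_r)$ with $\langle F_i,\varphi_j\rangle=\delta_{ij}$. For $c\in\R^k$ put $\varphi^c=\sum c_j\varphi_j$ and
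\[
G_i(t,c)=\langle F_i,(\rho_t+\varphi^c)*(\rho_t+\varphi^c)\rangle-\Phi(F_i).
\]
This is a quadratic polynomial in $c$. As $t\to0$ its coefficients converge to those of
\[
G_i(0,c)=2c_i+\langle F_i,\varphi^c*\varphi^c\rangle .
\]
The implicit function theorem, with the continuous parameter $t$, gives $c(t)\to0$ with $G(t,c(t))=0$. Take $\psi_t=\varphi^{c(t)}$.
\end{proof}

The next lemma is a version of Tchakaloff's theorem which allows extra nodes.

\begin{lem}\label{lem:quad}
Let $U\subset\R^N$ be measurable and let $U_0\subset U$ with $|U\setminus U_0|=0$. Let $Z$ be a finite dimensional space of integrable functions on $U$, in which only the zero function vanishes almost everywhere. Then there is a finite set $\Gamma^0\subset U_0$ with the following property. For every finite $\Gamma^1\subset U\setminus\Gamma^0$ and all small $\tau>0$, there are positive weights $\eta_a$ on $\Gamma^0\cup\Gamma^1$, equal to $\tau$ on $\Gamma^1$, such that $\sum\eta_af(a)=\int_Uf$ for all $f\in Z$.
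\end{lem}

\begin{proof}
Consider the convex cone in the dual of $Z$ generated by the evaluations $\delta_a$, $a\in U_0$. A nonzero $f\in Z$ which is nonnegative on $U_0$ has positive integral. By the separation theorem, $\int_U$ is therefore an interior point of this cone. Hence it is interior to the cone generated by the $\delta_a$ with $a$ in some finite set $\Gamma^0\subset U_0$. For small $\tau$, the latter cone contains $\int_U-\tau\sum_{a\in\Gamma^0\cup\Gamma^1}\delta_a$.
\end{proof}

The third lemma is a standard kind of perturbation of a conditional expectation.

\begin{lem}\label{lem:proj}
Let $Q$ be a cube, $Z\subset L^\infty(Q)$ finite dimensional, and $\delta>0$. There is a finite dimensional $Z'$, with $Z\subset Z'\subset L^\infty(Q)$, such that the integral kernel $p$ of $P_{Z'}$ satisfies $\int_Q|p(x,y)|\,dx\le1+\delta$ for almost every $y$.
\end{lem}

\begin{proof}
Fix an orthonormal basis $f_1,\dots,f_k$ of $Z$. Take a finite measurable partition of $Q$ such that each $f_i$ has essential oscillation at most $\gamma$ on each piece. Let $S$ be the space of step functions of this partition. The kernel of $P_S$ is nonnegative and has integral $1$ in each variable.

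Put $Z'=Z\oplus(S\cap Z^\perp)$. Since $S\cap Z^\perp$ is the orthogonal complement of $P_SZ$ in $S$, we have
\[
P_{Z'}=P_S+P_Z-P_{P_SZ}.
\]
As $\gamma\to0$, $P_Sf_i\to f_i$ in $L^\infty$. So the kernel of $P_Z-P_{P_SZ}$ tends to $0$ in $L^\infty(Q\times Q)$.
\end{proof}

\subsection{Construction of the commuting operators}

We now begin the proof of Proposition \ref{prop:finite}.

\paragraph{The cubes.}
Choose $L$ such that $(-L+1,L-1)^N$ contains $B_n$, $F$ and the supports of the elements of $Y$. Divide $\Omega=(-L,L)^N$ into cubes of side $h=2L/(\ell+1)$, indexed in the natural way by $k\in\{0,\dots,\ell\}^N$. We identify each cube with its index and put $d(k,k')=\max_j|k_j-k_j'|$. The cube with index $0$ is the \emph{corner cube}. A cube is \emph{inner} if its closure does not meet $\partial\Omega$, and $\Omega_0$ is the union of the inner cubes. We take $\ell$ so large that
\begin{equation}\label{eq:h}
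7\sqrt N\,h\le\frac1n,\qquad c_n\Big(2\sqrt N\,h\,|\Omega|^{1/2}+|\Omega\setminus\Omega_0|^{1/2}\Big)\le\frac1{2n},
\end{equation}
and then $\delta>0$ so small that
\begin{equation}\label{eq:delta}
(1+\delta)^3\le1+\frac1n,\qquad c_n\,\delta\,|\Omega|^{1/2}\le\frac1{2n}.
\end{equation}

A \emph{graded space} is a Euclidean space with an orthogonal decomposition $H=\bigoplus_QH_Q$ indexed by the cubes. A linear map between graded spaces has \emph{reach} at most $s$ if it sends the summand of each $Q$ into the sum of the summands with $d(Q,Q')\le s$. Such bounds are preserved by adjoints, and they add under composition.

\paragraph{The functions and the mollifier.}
For each inner cube $Q$, apply Lemma \ref{lem:proj} to the span of $\chi_Q$ and of the $\chi_Qf$ with $f\in Y\cap L^\infty$. Call the resulting space $X_Q$. For the other cubes put $X_Q=0$. Then $X=\bigoplus X_Q\subset L^2(\R^N)$ is a graded space which contains $Y\cap L^\infty$. The operator $P_X$ has norm at most $1+\delta$ on $L^1$, also for vector valued functions.

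Apply Lemma \ref{lem:moll} to $Y+X$ with $r_0=h/4$, and write $CT=\kappa*T$. We take $t$ so small that $\kappa\in\Di(B_{h/4})$ and
\begin{equation}\label{eq:kappa}
\|\kappa\|_{L^1}\le1+\delta,\qquad\|Cf-f\|_{L^2}\le\delta\|f\|_{L^2}\quad(f\in X).
\end{equation}
Then $C(Y+X)\subset\Di(\Omega)$, and $C$ is isometric on $X$.

\paragraph{Smooth projections.}
We use the projections of Coifman and Meyer \cite{CM}. Take $s\in C^\infty(\R)$ with $s=0$ on $(-\infty,-h/4]$ and $s(y)^2+s(-y)^2=1$. For $b=-L+kh$, $1\le k\le\ell$, define an operator on $\Di((-L,L))$ by
\[
(\pi_kg)(b+y)=s(y)\big[s(y)g(b+y)+s(-y)g(b-y)\big].
\]
On the pair $(g(b+y),g(b-y))$ it acts as the orthogonal projection onto the unit vector $(s(y),s(-y))$. It leaves $g$ unchanged to the right of $b+h/4$, and gives $0$ to the left of $b-h/4$. With $\pi_0=1$ and $\pi_{\ell+1}=0$, the $\pi_k$ form a decreasing family of orthogonal projections.

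For the cube $Q$ with index $k$, let $\Pi_Q$ be the product over $j$ of the operators $\pi_{k_j}-\pi_{k_j+1}$ acting on $x_j$. The $\Pi_Q$ are mutually orthogonal projections of $\Di(\Omega)$, and their sum is the identity. Each $\Pi_Qg$ is supported within distance $h/4$ of $Q$ in the maximum norm. By symmetry, $\Pi_Qg=0$ if $g$ vanishes on that neighbourhood of $Q$.

\paragraph{The layers.}
Define finite dimensional subspaces of $\Di(\Omega)$ by $K_{-1}=0$ and
\[
K_0=\sum_Q\Pi_QC(Y+X),\qquad K_{m+1}=\sum_Q\Pi_Q\Big(K_m+\sum_j\partial_jK_m\Big)\quad(m\ge0).
\]
They increase with $m$, they are invariant under every $\Pi_Q$, and $\partial_jK_m\subset K_{m+1}$. Let $E_{Q,m}$ be the orthogonal complement of $\Pi_QK_{m-1}$ in $\Pi_QK_m$. Then $K_m$ is the orthogonal sum of the $E_{Q,m'}$ with $m'\le m$. We have
\begin{equation}\label{eq:tri}
\partial_jE_{Q,m}\perp E_{Q',m'}\qquad\text{unless }d(Q,Q')\le1\text{ and }|m-m'|\le1 .
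\end{equation}
Indeed, if $d(Q,Q')\ge2$ the supports are disjoint. If $m'\ge m+2$, then $E_{Q',m'}\perp K_{m+1}$. The case $m\ge m'+2$ follows by integration by parts.

\paragraph{The frequencies.}
Let $\mathcal Z$ be the set of $\xi\in\R^N$ such that $q(i\xi)=0$ for some $q\in\mathcal Q$. It is closed and null. Let $U=U_0$ be the complement of $\mathcal Z$ and of the spheres $\partial B_1,\dots,\partial B_n$. Apply Lemma \ref{lem:quad} to the span of $\chi_{B_1},\dots,\chi_{B_n}$ and of the functions $\operatorname{Re}(\hat g\,\overline{\hat g'})$ with $g,g'\in K_\ell$. All these functions are continuous on the open set $U$. We obtain a finite set $\Xi\subset U$ and weights $\nu_\xi>0$.

Regard $H=\mathbb C^\Xi$ as a real Euclidean space with the scalar product $\operatorname{Re}\sum_\xi\nu_\xi v(\xi)\overline{v'(\xi)}$, and write $\hat g$ also for $\hat g|_\Xi$. By Plancherel's theorem, $g\mapsto\hat g$ is an isometry of $K_\ell$ into $H$. Moreover
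\begin{equation}\label{eq:balls}
\sum_{|\xi|<r}\nu_\xi=|B_r|\qquad(r=1,\dots,n).
\end{equation}
Let $M_j$ be multiplication by $i\xi_j$ on $H$. These operators are skew, they commute, and $M_j\hat g=\widehat{\partial_jg}$ for every $g\in\Di$.

\paragraph{Moving the layers.}
Let $G$ be the orthogonal complement of $\hat K_{\ell-1}$ in $H$. Define maps on the set of cubes by
\[
\sigma_m(k)=\big((k_1-m)_+,\dots,(k_N-m)_+\big).
\]
We grade $H$ as follows. For $0\le m\le\ell-1$, the space $\hat E_{Q,m}$ is assigned to the cube $\sigma_m(Q)$. The space $G$ is assigned to the corner cube. Then $H_Q$ is the sum of the spaces assigned to $Q$.

\begin{lem}\label{lem:reach}
Each $M_j$ has reach at most $2$. The map $J:X\to H$, $Jf=\widehat{Cf}$, is an isometry of reach at most $1$. For $T\in Y$, the component of $\widehat{CT}$ in $H_Q$ vanishes unless $Q$ is within distance $h/2$ of $\supp T$ in the maximum norm.
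\end{lem}

\begin{proof}
For $g,g'\in K_{\ell-1}$ we have $\langle M_j\hat g,\hat g'\rangle=\int\partial_jg\,g'$. Also
\[
d(\sigma_m(Q),\sigma_{m'}(Q'))\le d(Q,Q')+|m-m'|.
\]
So by \eqref{eq:tri}, $M_j$ couples two of the spaces $\hat E_{Q,m}$ only if their assigned cubes are at distance at most $2$. If $m\le\ell-2$, then $M_j\hat E_{Q,m}\subset\hat K_{\ell-1}$, which is orthogonal to $G$. Since $M_j$ is skew, $G$ is coupled only with itself and with the spaces $\hat E_{Q,\ell-1}$. These are assigned to cubes in $\{0,1\}^N$. This proves the first claim.

For $T\in Y+X$ we have $CT\in K_0$, and $\sigma_0$ is the identity. So the component of $\widehat{CT}$ in $H_Q$ is $\widehat{\Pi_QCT}$. The other claims follow from the support properties of $\Pi_Q$ and $\kappa$.
\end{proof}

\subsection{Construction of the generalized derivative}

It remains to realize $H$ as a space of functions on a grid, in such a way that $Jf$ becomes the restriction of $f^\sharp$.

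\paragraph{The grid.}
The sets $Q^\sharp$ are disjoint, they cover $\Omega$, and $Q^\sharp\subset\overline Q$. For $\mu\in\mathcal M$ put $f_\mu=J^\dagger\widehat{C\mu}$, componentwise. Let $Z_Q$ be the space of functions on $Q^\sharp$ spanned by
\[
1,\qquad(fg)^\sharp\quad(f,g\in X_Q),\qquad|f_\mu|^\sharp\quad(\mu\in\mathcal M).
\]
An element of $Z_Q$ which vanishes almost everywhere is the lifting of the zero class, so it vanishes identically.

Apply Lemma \ref{lem:quad} with $U=Q^\sharp$. As $U_0$ take the set of points of $Q^\sharp\setminus F$ at which $f=f^\sharp$ for all $f\in\mathcal B$. This gives $\Gamma_Q^0$. Choose a finite set $\Gamma^1_Q\subset Q^\sharp\setminus\Gamma^0_Q$ containing $F\cap Q^\sharp$, such that, with $\Gamma_Q=\Gamma_Q^0\cup\Gamma_Q^1$,
\begin{equation}\label{eq:count}
\#\Gamma_Q^1\ge\dim X_Q+\dim H_Q,\qquad\#\Gamma_Q-\dim H_Q\ \text{is even}.
\end{equation}
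We call the points of the sets $\Gamma_Q^1$ \emph{light}. Each of them receives the weight $\tau$, which will be fixed at the end. Their total weight $\tau'$ tends to $0$ with $\tau$.

Let $\Gamma=\bigcup\Gamma_Q$, with the weights of Lemma \ref{lem:quad}. Then $\R^\Gamma=\bigoplus\R^{\Gamma_Q}$ is graded, the total weight is $|\Omega|$, and
\[
R:X\to\R^\Gamma,\qquad Rf=f^\sharp|_\Gamma,
\]
is an isometry of reach $0$.

\paragraph{The embedding.}
By \eqref{eq:count}, there is an isometry $I:H\to\R^\Gamma$ of reach $0$ whose image is orthogonal to $RX$ and consists of functions supported on light points. Define
\[
W=RJ^\dagger+I(1-JJ^\dagger):H\to\R^\Gamma .
\]
From $R^\dagger I=0$ and $J^\dagger J=1$ we get $W^\dagger W=1$ and $WJ=R$. The reach of $W$ is at most $2$.

The image of $W$ is $RX\oplus I\big((JX)^\perp\big)$. Its orthogonal complement is the orthogonal sum of the spaces
\[
U_Q=IJX_Q\ \oplus\ \big(\R^{\Gamma_Q}\ominus(RX_Q\oplus IH_Q)\big).
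\]
The elements of $U_Q$ are supported in the cubes at distance at most $1$ from $Q$. The dimension of $U_Q$ is $\#\Gamma_Q-\dim H_Q$, which is even. So there is a skew operator $\Sigma$ on $\R^\Gamma$ which vanishes on $WH$, preserves each $U_Q$, and satisfies $\Sigma^2=-1$ on $U_Q$. Its reach is at most $2$.

Fix $\omega\in\R^N\setminus\mathcal Z$ with $|\omega|\ge n$, independently of $\tau$, and set
\begin{equation}\label{eq:D}
D_j=WM_jW^\dagger+\omega_j\Sigma,\qquad\iota T=W\,\widehat{CT}\quad(T\in Y).
\end{equation}

\paragraph{Properties I--V.}
The reach of $D_j$ is at most $6$. With \eqref{eq:h} and the last claim of Lemma \ref{lem:reach}, this gives I. The $D_j$ are skew, which is III. Since $\Sigma W=0$ and $W^\dagger\Sigma=0$,
\[
D_iD_j=WM_iM_jW^\dagger+\omega_i\omega_j\Sigma^2,
\]
and V follows. Also $D_jW=WM_j$, so that
\[
D_j\,\iota T=WM_j\widehat{CT}=W\widehat{C\partial_jT}=\iota\,\partial_jT .
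\]
For $f\in Y\cap L^\infty\subset X$ we have $\iota f=WJf=Rf$. This proves II. Finally $\langle\iota S,\iota T\rangle=\int CS\,CT\,dx$, and Lemma \ref{lem:moll} gives IV.

\subsection{The estimates}

\paragraph{Proof of (a$'$).}
On $WH$, the operator $q(D)$ is conjugate to multiplication by $q(i\xi)$. On the orthogonal complement it is multiplication by $q(i\omega)$, for the complex structure $\Sigma$. None of these numbers is zero.

\paragraph{Proof of (b$'$).}
We have $\iota\mu=Rf_\mu+I(1-JJ^\dagger)\widehat{C\mu}$. For $f\in X$,
\[
\int f_\mu f\,dx=\int C\mu\,Cf\,dx=\int(\kappa*\kappa*\mu)f\,dx,
\]
so $f_\mu=P_X(\kappa*\kappa*\mu)$. By the choice of $Z_Q$ and by \eqref{eq:kappa},
\[
\sqint|Rf_\mu|\,dx=\int|f_\mu|\,dx\le(1+\delta)^3\|\mu\|_{\mathcal M}.
\]
The second term of $\iota\mu$ is supported on light points and has norm at most $\|C\mu\|_{L^2}$. So the integral of its modulus is at most $\sqrt{\tau'}\,\|C\mu\|_{L^2}$. By \eqref{eq:delta}, (b$'$) holds for small $\tau$.

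\paragraph{Proof of (c$'$).}
Let $v=W^\dagger u$, and let $v_r$ be the part of $v$ on $\{|\xi|<r\}$. By \eqref{eq:D},
\[
\|Du\|^2=\sum_\xi\nu_\xi|\xi|^2|v(\xi)|^2+|\omega|^2\|u-Wv\|^2 .
\]
Since $|\omega|\ge r$, this gives
\begin{equation}\label{eq:high}
\|u-Wv_r\|\le\|Du\|/r .
\end{equation}
Put
\[
\phi(x)=(2\pi)^{-N/2}\operatorname{Re}\sum_{|\xi|<r}\nu_\xi v(\xi)e^{ix\cdot\xi}.
\]
By \eqref{eq:balls} and the Cauchy--Schwarz inequality, $|\phi|+|\nabla\phi|\le c_r\|u\|$. Also $\langle v_r,\hat g\rangle=\int\phi g\,dx$ for every $g\in\Di$.

Let $f\in X$ be equal, on each inner cube, to the value of $\phi$ at its centre. For $g\in K_{\ell-1}$ we have
\[
\langle v_r-Jf,\hat g\rangle=\int_\Omega(\phi-Cf)g\,dx .
\]
So the component of $v_r-Jf$ in $\hat K_{\ell-1}$ has norm at most $\|\phi-Cf\|_{L^2(\Omega)}$. The remaining component lies in $G$. Since $G\perp JX$, we have $W=I$ on $G$. Thus $WG$ consists of functions supported in the closed corner cube, which does not meet $B_n$. Using \eqref{eq:kappa}, we obtain
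\begin{align*}
\|Wv_r-Rf\|_n&\le\|\phi-Cf\|_{L^2(\Omega)}\\
&\le c_n\|u\|\Big(\sqrt N\,h\,|\Omega|^{1/2}+|\Omega\setminus\Omega_0|^{1/2}+\delta|\Omega|^{1/2}\Big).
\end{align*}
The points of $\Gamma\cap B_n$ belong to inner cubes, so $\|Rf-\phi\|_n\le c_n\|u\|\sqrt N\,h\,|\Omega|^{1/2}$. By \eqref{eq:h} and \eqref{eq:delta}, $\|Wv_r-\phi\|_n\le\|u\|/n$. Together with \eqref{eq:high}, this is (c$'$).

\paragraph{Proof of (d$'$).}
For $f\in\mathcal B$, the function $f|_\Gamma-\iota f=(f-f^\sharp)|_\Gamma$ is supported on light points. So its norm is at most $2\sqrt{\tau'}\sup|f|$. The norm of $D_j$ is at most $\max(|\omega|,\max_{\xi\in\Xi}|\xi|)$, which does not depend on $\tau$. Hence (d$'$) holds for small $\tau$.

\medskip
We fix $\tau$ small enough for Lemma \ref{lem:quad}, (b$'$) and (d$'$). This completes the proof of Proposition \ref{prop:finite}, and so of Theorem \ref{thm:main}. \qed

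\section{Some examples}\label{sec:ex}

Throughout this section we use the calculus of Theorem \ref{thm:main}.

\subsection{The Poisson problem and the Poincar\'e lemma}

By (a), the Laplacian $D^2=\sum D_i^2$ is invertible. So $-D^2u=f$ has exactly one solution for every $f\in V$, in every dimension. If $f=\iota(-\Delta S)$ with $S\in\Ec$, this solution is $\iota S$.

On differential forms with coefficients in $V$, put $\mathbf d=\sum_idx_i\wedge D_i$.

\begin{cor}
We have $\mathbf d^2=0$, and every form $\alpha$ with $\mathbf d\alpha=0$ is of the type $\mathbf d\beta$. In particular, $\phi\in V^N$ is a gradient if and only if $D_i\phi_j=D_j\phi_i$ for all $i,j$.
\end{cor}

\begin{proof}
Property V gives $\mathbf d^2=0$. With III it also gives $\mathbf d\mathbf d^\dagger+\mathbf d^\dagger\mathbf d=-D^2$, acting on coefficients. This operator commutes with $\mathbf d$, so we can take $\beta=\mathbf d^\dagger(-D^2)^{-1}\alpha$.
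\end{proof}

\subsection{The Dirichlet eigenvalues}

Let $\Omega$ be a bounded open set with Lipschitz boundary, and let $V(\Omega)$ be the space of ultrafunctions which vanish outside $\Omega^*$. Let $\lambda_1^\circ\le\lambda_2^\circ\le\dots$ be the eigenvalues of the form $\|Du\|^2$ on $V(\Omega)$. Let $\lambda_k$ be the classical Dirichlet eigenvalues of $\Omega$. Both are repeated according to multiplicity.

\begin{cor}
For every standard $k$ we have $\lambda_k^\circ\sim\lambda_k$. In particular, the Poincar\'e inequality holds on all of $V(\Omega)$, with a constant infinitely close to the classical one.
\end{cor}

\begin{proof}
The map $\varphi\mapsto\varphi^\circ$ sends $\Di(\Omega)$ into $V(\Omega)$ and preserves both quadratic forms. The min-max principle gives $\st\lambda_k^\circ\le\lambda_k$.

Let $u_1,\dots,u_k$ be orthonormal eigenfunctions for $\lambda_1^\circ,\dots,\lambda_k^\circ$, and let $w_1,\dots,w_k$ be given by (c). By \eqref{eq:test}, $\int w_j\varphi\,dx\sim\langle u_j,\varphi^\circ\rangle$ for all $\varphi\in\Di$. So $w_j$ vanishes outside $\overline\Omega$, and $w_j\in H^1_0(\Omega)$. By I we then have $\|u_j-\iota w_j\|\sim0$, and by IV the $w_j$ are orthonormal.

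For $c\in\R^k$, the function which (c) associates to $\sum c_ju_j$ is $\sum c_jw_j$. Hence
\[
\Big\|\nabla\sum c_jw_j\Big\|_{L^2}^2\le|c|^2\st\lambda_k^\circ ,
\]
and the min-max principle gives $\lambda_k\le\st\lambda_k^\circ$.
\end{proof}

\medskip
We have proved the compactness property (c) only for the exponent $2$. Its analogues in $W^{1,p}$ and $BV$, which would apply to the minimization problems of \cite[Section 6]{BBG} for general $p$, are not addressed here.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ultra} V. Benci, \emph{Ultrafunctions and generalized solutions}, Adv. Nonlinear Stud. 13 (2013), 461--486.

\bibitem{fine} V. Benci, \emph{An improved setting for generalized functions: fine ultrafunctions}, arXiv:2105.01490.

\bibitem{B26} V. Benci, \emph{Generalized functions in a Non-Archimedean field}, arXiv:2609.07279.

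\bibitem{BBG} V. Benci, L. C. Berselli, C. R. Grisanti, \emph{The Caccioppoli ultrafunctions}, Adv. Nonlinear Anal., doi:10.1515/anona-2017-0225; arXiv:1707.09265.

\bibitem{algebra} V. Benci, L. Luperi Baglini, \emph{A non-archimedean algebra and the Schwartz impossibility theorem}, arXiv:1401.0475.

\bibitem{BLS} V. Benci, L. Luperi Baglini, M. Squassina, \emph{Generalized solutions of variational problems and applications}, Adv. Nonlinear Anal. 9 (2020), 124--147.

\bibitem{Bott} E. Bottazzi, \emph{Grid functions of nonstandard analysis in the theory of distributions and in partial differential equations}, arXiv:1704.00470.

\bibitem{CM} R. R. Coifman, Y. Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I 312 (1991), 259--261.

\bibitem{DST} I. Degani, J. Schiff, D. Tannor, \emph{Commuting extensions and cubature formulae}, arXiv:math/0408076.

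\bibitem{GNO} J. Glaubitz, J. Nordstr\"om, P. \"Offner, \emph{Summation-by-parts operators for general function spaces}, arXiv:2203.05479.

\bibitem{Kei} H. J. Keisler, \emph{Foundations of Infinitesimal Calculus}, Prindle, Weber \& Schmidt, 1976.

\bibitem{vN} J. von Neumann, \emph{Algebraische Repr\"asentanten der Funktionen ``bis auf eine Menge vom Ma\ss e Null''}, J. Reine Angew. Math. 165 (1931), 109--115.

\bibitem{NN} H. B. Nielsen, M. Ninomiya, \emph{Absence of neutrinos on a lattice I}, Nuclear Phys. B 185 (1981), 20--40.

\bibitem{OT} M. Oberguggenberger, T. Todorov, \emph{An embedding of Schwartz distributions in the algebra of asymptotic functions}, Internat. J. Math. Math. Sci. 21 (1998), 417--428.

\bibitem{Sch} L. Schwartz, \emph{Sur l'impossibilit\'e de la multiplication des distributions}, C. R. Acad. Sci. Paris 239 (1954), 847--848.

\bibitem{Tch} V. Tchakaloff, \emph{Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs}, Bull. Sci. Math. 81 (1957), 123--134.

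\end{thebibliography}

\end{document}
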